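\documentclass[12pt]{amsart}
\usepackage{amssymb, array}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\xref}[1]{{\rm\ref{#1}}}

\newtheorem{theorem}{Theorem}
\newtheorem{stheorem}[equation]{}
\numberwithin{theorem}{section}
\numberwithin{equation}{theorem}
\newtheorem{mtheorem}[theorem]{}
\theoremstyle{definition}
\newtheorem{say}[theorem]{}
\newtheorem{ppar}[equation]{}

\title[Stable conjugacy of infinite subgroups]
{On stable conjugacy of infinite subgroups of the plane Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

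\begin{abstract}
We show that the stable conjugacy class of an infinite subgroup of the plane
Cremona group is a finite union of conjugacy classes.
Apart from one series of binary dihedral type, we determine exactly
which classes are identified, and show that two extra variables are enough.
\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $\Bbbk$ of characteristic $0$ and
regard the \textit{Cremona group} $\Cr_n(\Bbbk)$ as
$\Aut_\Bbbk\Bbbk(x_1,\dots,x_n)$. For $m\ge n$ it is a subgroup of $\Cr_m(\Bbbk)$
fixing the last $m-n$ variables. Two embeddings of a group $G$ in $\Cr_n(\Bbbk)$ are
\textit{stably conjugate} if they become conjugate in $\Cr_m(\Bbbk)$ for large $m$.
The corresponding question for subgroups is the same one, up to
the choice of an isomorphism between them.

For finite subgroups of $\Cr_2(\Bbbk)$ this relation was studied by F.~Bogomolov and
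Yu.~Prokhorov \cite{BP} by means of the invariant $H^1(G,\operatorname{Pic}(X))$;
see also \cite{Popov}. It is strictly coarser than conjugacy \cite{LPR}.
Prokhorov \cite{Pro} found actions of the binary dihedral groups of order $4n$,
$n$ odd, on conic bundles for which this invariant vanishes on all subgroups.
Recently Yu.~Tschinkel and Zh.~Zhang \cite{TZ} proved that the action with $n=3$ is
stably linearizable. For infinite groups, ordinary conjugacy was studied
in \cite{Blanc06}, \cite{Blanc09} and \cite{BD}, but we know of no
classification up to stable conjugacy.

Here we treat all infinite subgroups of $\Cr_2(\Bbbk)$. They need not be
algebraic or finitely generated. Call an embedding of an infinite group $G$
\textit{isotrivial} if a subgroup of finite index preserves each
member of a pencil of rational curves and, after a finite base change,
acts on the members by constant fractional linear maps.
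To such an embedding we attach two objects (see \ref{say-isotrivial} and \ref{say-type}).
The \textit{type} records the constant action. The \textit{base curve} is either the
base of the pencil or a double cover of it. It carries a faithful action of a finite
group $\Delta$ determined by the type.
One series of types, with $\Delta$ dihedral, is called \textit{exceptional}
(see \ref{say-exceptional}). Our result is as follows.

\begin{mtheorem}{\bf Theorem.}\label{theorem-main}
Consider two embeddings of an infinite group $G$ in $\Cr_2(\Bbbk)$.
\begin{enumerate}
\item[\rm(i)]
If they are stably conjugate but not conjugate, then they are isotrivial
of the same type, and both base curves are rational.
\item[\rm(ii)]
Conversely, if they are isotrivial of the same non-exceptional type and both
base curves are rational, then they are conjugate in $\Cr_4(\Bbbk)$.
\item[\rm(iii)]
Two isotrivial embeddings are conjugate in $\Cr_2(\Bbbk)$ if and only if they have the same
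type and their base curves are $\Delta$-isomorphic.
\end{enumerate}
\end{mtheorem}

Thus the only information that can be lost by adding variables is the choice of
an action of a finite group on $\PP^1$. The next two statements have no exceptions.

\begin{mtheorem}{\bf Corollary.}\label{corollary-finite}
Let $G\subset\Cr_2(\Bbbk)$ be an infinite subgroup. The subgroups of $\Cr_2(\Bbbk)$
stably conjugate to $G$ form finitely many conjugacy classes. They form a single class
in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $G$ has no non-constant invariant rational functions;
\item[\rm(ii)] the degrees of the elements of $G$ are unbounded;
\item[\rm(iii)] $G$ has no proper subgroups of finite index.
\end{enumerate}
\end{mtheorem}

\begin{mtheorem}{\bf Corollary.}\label{corollary-elements}
For elements $\delta,\delta'\in\Cr_2(\Bbbk)$ of infinite order the following are equivalent:
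\begin{enumerate}
\item[\rm(i)] they are stably conjugate but not conjugate;
\item[\rm(ii)] they are conjugate in $\Cr_3(\Bbbk)$ but not in $\Cr_2(\Bbbk)$;
\item[\rm(iii)] they are conjugate to $(\zeta x,\,h(y))$ and $(\zeta' x,\,h(y))$ respectively,
where $h\in\PGL_2(\Bbbk)$ has infinite order and $\zeta$, $\zeta'$ are roots of unity
of the same order with $\zeta'\neq\zeta^{\pm1}$.
\end{enumerate}
\end{mtheorem}

The proofs are elementary. Two of the ideas are classical. The reduction of an
isotrivial action to a torsor under a centralizer is modelled on the method of
relative sections \cite{PV}. The comparison of two actions through the
two projections of their product is the usual argument with the no-name lemma
(see e.g. \cite[\S 2]{Pro}).

We should say what is not proved. We do not know whether
\ref{theorem-main}(ii) holds for the exceptional types.
We also do not settle the finite case, which is harder. In particular, we leave open
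the stable linearizability of Prokhorov's binary dihedral actions for $n\ge5$.

\section{Preliminaries}

\begin{say}{\bf $G$-fields.}\label{say-fields}
A \textit{$G$-field} is a finitely generated extension $F$ of $\Bbbk$ on which $G$
acts by $\Bbbk$-automorphisms. We write $F(\mathbf t)$ for $F(t_1,\dots,t_m)$, where the
$t_i$ are independent variables fixed by $G$.
An embedding in $\Cr_n(\Bbbk)$ is a faithful action on $F=\Bbbk(x_1,\dots,x_n)$.
Two embeddings $F$, $F'$ are stably conjugate precisely when there is an isomorphism of
$G$-fields $F(\mathbf t)\simeq F'(\mathbf t')$.

Let $B\subset F$ be the subfield of elements whose $G$-orbit is finite.
It is the algebraic closure of $F^G$ in $F$. Hence $B$ is algebraically closed
in $F$ and finite over $F^G$. Let $G_0$ be the kernel of the action of $G$ on $B$. Then
$\Gamma:=G/G_0$ is finite. For an extension $L$ of $B$ we denote by $LF$ the
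fraction field of the domain $L\otimes_BF$. Objects attached to $F'$ are marked with a prime.

The elements of $F(\mathbf t)$ with finite orbit form the field $B(\mathbf t)$.
Indeed, write such an element as a quotient of coprime polynomials in $\mathbf t$,
with one coefficient of the denominator equal to $1$. Then its stabilizer
fixes all the coefficients. So, if we identify $F(\mathbf t)$ with $F'(\mathbf t')$
by an isomorphism of $G$-fields, we get
\begin{equation}\label{equation-Lambda}
\Lambda:=B(\mathbf t)=B'(\mathbf t'),\qquad \Lambda F=\Lambda F'.
\end{equation}
In particular, $G_0=G_0'$ and $\Gamma=\Gamma'$.
\end{say}

The following specialization argument works in any dimension.

\begin{mtheorem}{\bf Proposition.}\label{proposition-cancel}
If $B=B'$ as subfields of $\Lambda$ in \eqref{equation-Lambda},
then the $G$-fields $F$ and $F'$ are isomorphic.
\end{mtheorem}
\begin{proof}
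Let $Y$ and $Y'$ be geometrically integral $B$-varieties with function fields $F$ and $F'$.
By \eqref{equation-Lambda} we have a birational map
\[
Y\times_B\AAA^m_B\dashrightarrow Y'\times_B\AAA^m_B
\]
over $\AAA^m_B=\operatorname{Spec}B[\mathbf t]$.
The set $\Bbbk^m$ is Zariski dense in $\AAA^m_B$. So for some $\mathbf a\in\Bbbk^m$ this map
identifies the local rings at the generic points of the two fibers over $\mathbf a$.
The common local ring $R=F[\mathbf t]_{(\mathbf t-\mathbf a)}$ contains $F$ and $F'$, and
both map isomorphically onto its residue field.
Since $R$ is $G$-stable, the resulting isomorphism $F\simeq F'$ is equivariant.
\end{proof}

\begin{stheorem}{\bf Corollary.}\label{corollary-dense}
If $F^G=\Bbbk$, then every embedding in $\Cr_n(\Bbbk)$ stably conjugate to $F$ is conjugate to $F$.
\end{stheorem}
\begin{proof}
By \eqref{equation-Lambda} the fields $B$ and $B'$ have the same transcendence degree.
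Hence $B=B'=\Bbbk$.
\end{proof}

\begin{say}{\bf Finite groups acting on $\PP^1$.}\label{say-P1}
We repeatedly use Tsen's theorem: a function field in one variable over $\Bbbk$ is a
$C_1$-field. So its Brauer group is zero, and every quadric of positive dimension over it
has a rational point.

Up to conjugacy, $\PGL_2(\Bbbk)$ has at most one subgroup isomorphic to a given finite group
$\Delta$. Comparing $\Aut(\Delta)$ with the normalizer of this subgroup,
we find the number of faithful actions of $\Delta$ on $\PP^1$ up to isomorphism.
Here $\varphi$ is Euler's function.
\renewcommand{\arraystretch}{1.2}
\begin{center}
\begin{tabular}{l|c}
$\Delta$ & number of actions\\\hline
cyclic of order $n\ge3$ & $\varphi(n)/2$\\
dihedral of order $2n$, $n\ge3$ & $\varphi(n)/2$\\
$\Alt_5$ & $2$\\
other finite subgroups of $\PGL_2(\Bbbk)$ & $1$
\end{tabular}
\end{center}

\begin{stheorem}{\bf Lemma.}\label{lemma-curves}
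Let a finite group $\Delta$ act faithfully on $\Bbbk(x)$ and on $\Bbbk(x')$, and let
$L=\Bbbk(x,x')$ with $x$, $x'$ independent. Then there are $\Delta$-invariant elements
$s$, $s'$ such that $L=\Bbbk(x)(s)=\Bbbk(x')(s')$.
\end{stheorem}
\begin{proof}
Put $K=\Bbbk(x)^\Delta$. By Galois descent $L=\Bbbk(x)\otimes_KL^\Delta$. So $L^\Delta$ is the
function field of a conic over $K$, and $L^\Delta=K(s)$ by Tsen's theorem.
The other equality follows by symmetry.
\end{proof}
\end{say}

\begin{say}{\bf Isotrivial embeddings.}\label{say-isotrivial}
From now on $G$ is infinite and acts faithfully on $F=\Bbbk(x_1,x_2)$.
Then $G_0$ is infinite, so $B\neq F$. By L\"uroth's theorem either $B=\Bbbk$ or $B=\Bbbk(x)$.

The embedding is \textit{isotrivial} if $B=\Bbbk(x)$ and there is an element $u$
such that $\bar BF=\bar B(u)$ and
\begin{equation}\label{equation-normal}
h(u)=\rho_h(u),\qquad \rho_h\in\PGL_2(\Bbbk),\quad h\in G_0.
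\end{equation}
Here $\bar B$ is an algebraic closure of $B$, on which $G_0$ acts trivially.
We regard $\rho=(\rho_h)$ as an action of $G_0$ on $\Bbbk(y)$.
Two such actions that are conjugate over an extension of $\Bbbk$ are conjugate
over $\Bbbk$, because the conjugating elements form a non-empty closed $\Bbbk$-subvariety of $\PGL_2$.
So $\rho$ is unique up to conjugacy. We fix it.

For an extension $L$ of $B$, a \textit{normal coordinate} over $L$ is an element $u$
with $LF=L(u)$ satisfying \eqref{equation-normal}. Let $H=\{\rho_h\}$ and let
$Z$ be the centralizer of $H$ in $\PGL_2$. If normal coordinates over $L$ exist, then
$Z(L)$ permutes them simply transitively.
The Zariski closure of $H$ has positive dimension.
So for a suitable choice of $y$ we are in one of the following cases.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l}
case & elements of $H$ & $Z$\\\hline
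(a) & $y+b$ & $\mathbb G_{\mathrm a}$\\
(m) & $by$ & $\mathbb G_{\mathrm m}$\\
(d) & $by^{\pm1}$, both signs occur & $\{\pm y\}$\\
(o) & all remaining groups & $\{1\}$
\end{tabular}
\end{center}
In cases (a), (m) and (o) we have $H^1(\Gal(\bar B/B),Z(\bar B))=0$ by Hilbert's Theorem~90.
Hence there is a normal coordinate $u\in F$, and we always choose one.

Let $g\in G$ and extend it to an automorphism of $\bar BF$ preserving $\bar B$.
Then $g(u)=\phi(u)$, where $\phi\in\PGL_2(\bar B)$ satisfies
\[
\phi\circ\rho_h=\rho_{g^{-1}hg}\circ\phi\qquad\text{for all } h\in G_0.
\]
These equations are defined over $\Bbbk$. Their solutions form a coset $Zn_g$ with
$n_g\in\PGL_2(\Bbbk)$, and this coset depends only on $g$ and $\rho$.
Since $n_g$ normalizes $H$, we obtain
\begin{equation}\label{equation-action}
g(u)=
\begin{cases}
\lambda(g)\,u+c_g,\quad c_g\in B, &\text{in case (a)},\\
c_g\,u^{\varepsilon(g)},\quad c_g\in B^*, &\text{in case (m)},\\
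\pm n_g(u) &\text{in case (d)},\\
n_g(u) &\text{in case (o)}.
\end{cases}
\end{equation}
The characters $\lambda:\Gamma\to\Bbbk^*$ and $\varepsilon:\Gamma\to\{\pm1\}$
depend only on $G$, $G_0$ and $\rho$.
\end{say}

\begin{say}{\bf The type and the base curve.}\label{say-type}
In cases (a), (m) and (o), the \textit{type} is the pair formed by $G_0$ and the
conjugacy class of $\rho$. The \textit{base curve} is the smooth projective curve with
function field $B$, and $\Delta:=\Gamma$.

In case (d) the only normal coordinates over $\bar B$ are $\pm u$. So the subfield
$\Bbbk(u)\subset\bar BF$ is canonical. There are two subcases.

\begin{ppar}{\bf Split subcase: $u\in F$.}
By \eqref{equation-action} the field $\Bbbk(u)$ is $G$-stable.
The type consists of $G_0$ and the isomorphism class of the $G$-field $\Bbbk(u)$.
The base curve and $\Delta$ are as above.
\end{ppar}

\begin{ppar}{\bf Non-split subcase: $u\notin F$.}\label{ppar-nonsplit}
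Then $\tilde F:=F(u)=\tilde B(u)$ for a quadratic extension $\tilde B$ of $B$,
and the involution of $\tilde F$ over $F$ sends $u$ to $-u$.
Let $\tilde G$ be the group of automorphisms of $\tilde F$ extending elements of $G$.
By \eqref{equation-action} every $g\in G$ has two extensions, and $\tilde G$ is
identified with the group of pairs $(g,\pm n_g)$ in $G\times\Aut_\Bbbk\Bbbk(y)$.
It preserves $\tilde B$, and the kernel of its action on $\tilde B$ is
$\{(h,\rho_h)\}\simeq G_0$.

The type is the pair formed by $G_0$ and the conjugacy class of $\rho$, marked as non-split.
It determines $\tilde G$ and $\Delta:=\tilde G/G_0$, a group of order $2|\Gamma|$.
The base curve is the curve with function field $\tilde B$.
Note that $F$ is the fixed field of $(1,-y)\in\tilde G$ for the diagonal
action of $\tilde G$ on $\tilde B(y)$.
\end{ppar}
\end{say}

\begin{say}{\bf Exceptional types.}\label{say-exceptional}
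A type is \textit{exceptional} if it belongs to case (m), the group $\Gamma$ is dihedral of
order $2n$ with $n=5$ or $n\ge7$, and some element $g\in G$ of order $4$ with
$\varepsilon(g)=-1$ maps to a reflection in $\Gamma$.
An example is the group acting on the surface $uv=x^n-x^{-n}$ that is generated by
the maps sending $(x,u,v)$ to
\[
(x,\,bu,\,b^{-1}v),\ \ b\in\Bbbk^*,\qquad (\zeta x,\,u,\,v),\ \ \zeta^n=1,\qquad (x^{-1},\,v,\,-u).
\]
\end{say}

\section{Proof of Theorem \xref{theorem-main}}
We first show that only isotrivial embeddings can be stably conjugate without being
conjugate. Then we compare isotrivial embeddings of the same type.

\begin{mtheorem}{\bf Proposition.}\label{proposition-isotrivial}
If $F$ and $F'$ are stably conjugate but not conjugate, then they are isotrivial of the same type.
\end{mtheorem}
\begin{proof}
We use the identification \eqref{equation-Lambda}. By Proposition \ref{proposition-cancel}
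we have $B\neq B'$, so $B=\Bbbk(x)$ and $B'=\Bbbk(x')$.
Both fields are algebraically closed in $\Lambda$. Hence $x$ and $x'$ are algebraically
independent, and $\bar B\cap\bar B'=\Bbbk$ inside $\bar\Lambda$.

Let $C$ and $C'$ be the smooth projective curves over $B$ and $B'$ with function fields
$F$ and $F'$. There is a $G_0$-equivariant isomorphism $C_\Lambda\simeq C'_\Lambda$.
As $G_0$ is infinite, their genus is at most $1$.

\begin{ppar}{\bf Genus one.}
Let $J$ and $J'$ be the Jacobians. The subgroup $A\subset G_0$ acting by translations
has finite index, so it is infinite. The isomorphism $J_\Lambda\simeq J'_\Lambda$ matches
$A\subset J(B)$ with $A\subset J'(B')$.
The $j$-invariant lies in $B\cap B'=\Bbbk$. So there are an elliptic curve $E$ over $\Bbbk$
and isomorphisms $J_{\bar B}\simeq E_{\bar B}$ and $J'_{\bar B'}\simeq E_{\bar B'}$.
Over $\bar\Lambda$ they differ by an automorphism of $(E,0)$, which is defined over $\Bbbk$.
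Hence the image of $A$ lies in $E(\bar B)\cap E(\bar B')=E(\Bbbk)$.

It follows that the cocycle $\Gal(\bar B/B)\to\Aut(E,0)$ defining $J$ fixes
infinitely many points of $E$. So it is trivial and $J\simeq E_B$.
A divisor $D$ of degree $d>0$ on $C$ now gives a non-constant map
$C\to E_B$, $P\mapsto[dP-D]$. Thus $\Bbbk(E)\subset F$, which contradicts L\"uroth's theorem.
\end{ppar}

\begin{ppar}{\bf Genus zero.}
By Tsen's theorem $C$ and $C'$ are projective lines. The actions of $G_0$ are given by homomorphisms
$r:G_0\to\PGL_2(B)$ and $r':G_0\to\PGL_2(B')$, with $r'=\phi\, r\,\phi^{-1}$ for some
$\phi\in\PGL_2(\Lambda)$. Embed $\PGL_2$ in $\GL_3$ by the adjoint representation.
Let $R\subset\Lambda$ be the $B$-algebra generated by $x'$ and the entries of $\phi^{\pm1}$.
It is finitely generated, and $x'$ is transcendental over $B$. So for all but finitely many
$a\in\Bbbk$ there is a $B$-homomorphism $\pi:R\to\bar B$ with $\pi(x')=a$. Fix one.

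For every $h\in G_0$, each entry $e$ of $r'(h)$ lies in $R\cap\Bbbk(x')$.
Write $q(x')\,e=p(x')$ with coprime polynomials $p$ and $q$. Applying $\pi$,
we see that $q(a)\ne0$ and $\pi(e)=p(a)/q(a)\in\Bbbk$.
Thus $\pi(\phi)\,r\,\pi(\phi)^{-1}$ takes values in $\PGL_2(\Bbbk)$.
So $F$ is isotrivial, and by symmetry so is $F'$.
\end{ppar}

The actions $\rho$ and $\rho'$ are conjugate over $\bar\Lambda$, so we may assume
that $\rho=\rho'$. In case (d) this gives $u'=\pm u$ in $\bar\Lambda F$.
Since $B$ is algebraically closed in $\Lambda$, we have $u\in F$ if and only if
$u\in\Lambda F$, and similarly for $u'$. So the two embeddings belong to the same
subcase, and in the split subcase $\Bbbk(u)=\Bbbk(u')$ as $G$-fields.
\end{proof}

In the rest of the proof $F$ and $F'$ are isotrivial of the same type, and $\rho=\rho'$.
The type and the base curve are defined intrinsically, so the ``only if'' part of (iii) is clear.

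\begin{say}{\bf Non-split case.}\label{say-nonsplit}
Here we use the notation of \ref{ppar-nonsplit}. Consider an isomorphism of $\Delta$-fields
\begin{equation}\label{equation-tilde}
\tilde B(\mathbf t)\simeq\tilde B'(\mathbf t').
\end{equation}
Adjoining $y$ and passing to the invariants of $(1,-y)$, we get an isomorphism of
$G$-fields $F(\mathbf t)\simeq F'(\mathbf t')$. With no variables $\mathbf t$ this proves (iii).
With one variable, Lemma \ref{lemma-curves} gives (ii).

Conversely, an isomorphism $F(\mathbf t)\simeq F'(\mathbf t')$ extends to an isomorphism
$\tilde F(\mathbf t)\simeq\tilde F'(\mathbf t')$ sending $u$ to $u'$.
It is $\tilde G$-equivariant. Restricting it to the elements with finite orbit, we get
an isomorphism \eqref{equation-tilde}. Assume that one base curve, say the first,
has positive genus. Every rational map from a projective space to this curve is constant, so
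\eqref{equation-tilde} maps $\tilde B$ into $\tilde B'$.
Both fields have transcendence degree $1$ and are algebraically closed in the ambient field.
So $\tilde B$ maps onto $\tilde B'$, and $F\simeq F'$ by (iii).
Together with Proposition \ref{proposition-isotrivial} this proves (i).
\end{say}

In all other cases the base curve is rational, so (i) follows from
Proposition \ref{proposition-isotrivial}. It remains to prove (ii) and the
``if'' part of (iii).

\begin{say}{\bf Cases with a normal coordinate in $F$.}\label{say-split}
Let $u\in F$ and $u'\in F'$ be normal coordinates.
Let $L$ be any $\Gamma$-field with equivariant embeddings of $B$ and $B'$.
Then $G$ acts on $LF=L(u)$, on $LF'=L(u')$, and on the field $L(u,u')$ in which
$u$ and $u'$ are independent.

\begin{stheorem}{\bf Lemma.}\label{lemma-compare}
Unless we are in case {\rm(m)} with $\varepsilon\ne1$, the $G$-fields $LF$ and $LF'$
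are isomorphic over $L$.
\end{stheorem}
\begin{proof}
In case (o) and in the split subcase of (d), the $G$-fields $\Bbbk(u)$ and $\Bbbk(u')$
are isomorphic, and the assertion follows.

In case (a) put $w=u'-u$. This element is fixed by $G_0$. By \eqref{equation-action} we have
$\gamma(w)=\lambda(\gamma)w+d_\gamma$ for $\gamma\in\Gamma$, where $d_\gamma=c'_g-c_g$
for any lift $g$ of $\gamma$. Define $e\in L$ by
\[
w-e=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\lambda(\gamma)^{-1}\gamma(w).
\]
Then $\gamma(w-e)=\lambda(\gamma)(w-e)$, so $\gamma(e)=\lambda(\gamma)e+d_\gamma$.
Hence $u'\mapsto u+e$ is equivariant.

In case (m) put $w=u'/u$. Again $G_0$ fixes $w$, and
\begin{equation}\label{equation-w}
\gamma(w)=d_\gamma\, w^{\varepsilon(\gamma)},\qquad d_\gamma=c'_g/c_g\in L^*.
\end{equation}
If $\varepsilon=1$, then Hilbert's Theorem 90 gives $e\in L^*$ with $\gamma(e)=d_\gamma e$.
Hence $u'\mapsto eu$ is equivariant.
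\end{proof}

Assume that the lemma applies. If the base curves are $\Gamma$-isomorphic, we take $L=B\simeq B'$
and get (iii). In general we take $L=\Bbbk(x,x')=B(s)=B'(s')$ as in Lemma \ref{lemma-curves}.
Then $F(s)\simeq F'(s')$, so the embeddings are conjugate already in $\Cr_3(\Bbbk)$.
\end{say}

\begin{say}{\bf Case (m) with $\varepsilon\ne1$.}\label{say-twisted}
We keep the notation of \ref{say-split}.
Put $\Gamma^+=\ker\varepsilon$ and $K=B^\Gamma$, and write $B^{\Gamma^+}=K(\sqrt a)$,
where $a\in K$ is not a square.
By Hilbert's Theorem~90 there is $e_0\in L^*$ such that $w_1:=w/e_0$ is fixed by $\Gamma^+$.
For $\gamma\notin\Gamma^+$ the element
\begin{equation}\label{equation-f}
f:=w_1\,\gamma(w_1)=\frac{d_\gamma}{e_0\,\gamma(e_0)}
\end{equation}
does not depend on $\gamma$ and lies in $L^\Gamma$.
Write $w_1=y_1+\sqrt a\,y_2$ with $\Gamma$-invariant $y_1$, $y_2$.
Then $L(w)^\Gamma$ is the function field of the conic
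\begin{equation}\label{equation-conic}
y_1^2-ay_2^2=f
\end{equation}
over $L^\Gamma$.

\begin{ppar}{\bf Proof of (iii).}
Take $L=B\simeq B'$. By Tsen's theorem $f$ is the norm of some $e_1\in K(\sqrt a)$.
Then $e=e_0e_1$ satisfies $\gamma(e)=d_\gamma e^{\varepsilon(\gamma)}$ for all
$\gamma\in\Gamma$. So $u'\mapsto eu$ is an isomorphism of $G$-fields $F'\simeq F$.
\end{ppar}

For (ii) we may assume, by (iii), that the base curves are not $\Gamma$-isomorphic.
The group $\Alt_5$ has no subgroup of index $2$. So, by \ref{say-P1}, the group $\Gamma$ is cyclic of
order $n$ or dihedral of order $2n$, with $n=5$ or $n\ge7$. Call the elements of its cyclic subgroup
of order $n$ \textit{rotations}.
Take $L=\Bbbk(x,x')=B(s)$ as in Lemma \ref{lemma-curves}, so that $L^\Gamma=K(s)$.

\begin{stheorem}{\bf Lemma.}\label{lemma-residues}
If the type is not exceptional, then the quaternion class $(a,f)\in\Br K(s)$ is
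ramified along a divisor of degree at most $2$ on $\PP^1_K$.
\end{stheorem}
\begin{proof}
Let $Q\in\PP^1_K$ be a closed point with non-trivial residue.
This means that $\ord_Qf$ is odd and $a$ is not a square in the residue field of $Q$.
The cover $\PP^1_B\to\PP^1_K$ is \'etale and Galois with group $\Gamma$.
Let $P$ be a point over $Q$. By the condition on $a$, the stabilizer of $P$ contains an element
$\gamma\notin\Gamma^+$. By \eqref{equation-f} the number $\ord_Pd_\gamma$ is odd.

Let $g\in G$ be a lift of $\gamma$. In \eqref{equation-w} the element $c_g$ is a constant
on $\PP^1_B$, and $c'_g\in\Bbbk(x')$. Hence $P$ comes from a $\Bbbk$-point $b$ of the
$x'$-line, the element $\gamma$ fixes $b$, and $\ord_bc'_g$ is odd.

Suppose that $\gamma$ is a reflection. Then $g^2\in G_0$ and
\[
g^2(u')=\frac{\gamma(c'_g)}{c'_g}\,u'.
\]
By \eqref{equation-normal} the factor $\gamma(c'_g)/c'_g$ is constant.
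Since $\gamma$ acts on the tangent line at $b$ by $-1$, its value at $b$ is
$(-1)^{\ord_bc'_g}=-1$. So $g$ has order $4$ and the type is exceptional, a contradiction.

Therefore $\gamma$ is a non-trivial rotation, and $b$ is one of the two points
fixed by all rotations. Thus the preimage of the ramification divisor in $\PP^1_B$
consists of at most two $B$-rational points.
\end{proof}

\begin{ppar}{\bf Proof of (ii).}
We have $\Br K=0$. So Faddeev's exact sequence \cite[\S6.4]{GS} says that a class in
$\Br K(s)$ is determined by its residues at the closed points of $\PP^1_K$, and that the
corestrictions of these residues add up to zero.
Every non-trivial residue of $(a,f)$ is the class of $a$, and $a$ is not a square in $K$.
So the degree in Lemma \ref{lemma-residues} is $0$ or $2$.

Choose the coordinate $s$ so that the ramification divisor avoids $\infty$. Let $q(s)$
be the monic polynomial defining this divisor. The classes $(a,f)$ and $(a,q)$ have
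the same residues, so they are equal. Hence \eqref{equation-conic} is birational over
$K(s)$ to the conic
\[
y_1^2-ay_2^2=q(s).
\]
As a surface over $K$, this is either the product of a line and a conic with a point, or
an open subset of a smooth quadric. The quadric has a $K$-point by Tsen's theorem.
In both cases $L(w)^\Gamma=K(t_1,t_2)$. By Galois descent $L(w)=B(t_1,t_2)$, and so
\[
L(u,u')=L(w)(u)=F(t_1,t_2)
\]
with $G$-invariant $t_1$, $t_2$. Interchanging $F$ and $F'$, we also get
$L(u,u')=F'(t_1',t_2')$. Thus the two embeddings are conjugate in $\Cr_4(\Bbbk)$.
\end{ppar}
\end{say}

The proof of Theorem \xref{theorem-main} is complete.

\begin{proof}[Proof of Corollary \xref{corollary-finite}]
A subgroup stably conjugate to $G$ is the image of an embedding stably conjugate to the
inclusion of $G$. If the inclusion is not isotrivial, or its base curve is not rational, then there is
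one conjugacy class by \ref{theorem-main}(i). Otherwise, by \ref{theorem-main}(i) and (iii),
the number of classes is bounded by the number of actions in \ref{say-P1}.

Case (i) is Corollary \ref{corollary-dense}.
For (ii), suppose that $G$ is isotrivial. In the adjoint representation,
all entries of all elements of $G_0\subset\PGL_2(\Bbbk(x))$ then lie in one finite-dimensional
$\Bbbk$-subspace of $\Bbbk(x)$. So the degrees are bounded on $G_0$, and hence on $G$.
In case (iii) we have $\Gamma=\{1\}$. So $|\Delta|\le2$ if $G$ is isotrivial, and $\Delta$ has only one
faithful action on $\PP^1$.
\end{proof}

\begin{proof}[Proof of Corollary \xref{corollary-elements}]
Take $G=\ZZ$. For an isotrivial embedding we have $G_0=n\ZZ$ and $H$ is infinite cyclic.
So we are in case (a), or in case (m) with $\varepsilon=1$.
Choose $h\in\PGL_2(\Bbbk)$ with $h^n=\rho_n$. As $\zeta$ runs over the primitive $n$-th roots
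of unity, the maps $(\zeta x,h(y))$ are isotrivial of the given type and realize
all faithful actions of $\ZZ/n\ZZ$ on $\PP^1$. Two of these actions are isomorphic if and only if
$\zeta'=\zeta^{\pm1}$.
Now (i) $\Rightarrow$ (iii) follows from \ref{theorem-main}(i) and \ref{theorem-main}(iii),
the implication (iii) $\Rightarrow$ (ii) follows from \ref{theorem-main}(iii) and \ref{say-split},
and (ii) $\Rightarrow$ (i) holds by definition.
\end{proof}

\begin{thebibliography}{LPR06}

\bibitem[Bla06]{Blanc06}
J.~Blanc.
\newblock Conjugacy classes of affine automorphisms of $\mathbb K^n$ and linear
automorphisms of $\mathbb P^n$ in the Cremona groups.
\newblock {\em Manuscripta Math.}, 119:225--241, 2006.

\bibitem[Bla09]{Blanc09}
J.~Blanc.
\newblock Sous-groupes alg\'ebriques du groupe de Cremona.
\newblock {\em Transform. Groups}, 14:249--285, 2009.

\bibitem[BD15]{BD}
J.~Blanc and J.~D\'eserti.
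\newblock Degree growth of birational maps of the plane.
\newblock {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 14:507--533, 2015.

\bibitem[BP13]{BP}
F.~Bogomolov and Yu.~Prokhorov.
\newblock On stable conjugacy of finite subgroups of the plane Cremona group, I.
\newblock {\em arXiv e-print}, arXiv:1306.3045, 2013.

\bibitem[GS06]{GS}
P.~Gille and T.~Szamuely.
\newblock {\em Central simple algebras and Galois cohomology}.
\newblock Cambridge University Press, Cambridge, 2006.

\bibitem[LPR06]{LPR}
N.~Lemire, V.~L. Popov, and Z.~Reichstein.
\newblock Cayley groups.
\newblock {\em J. Amer. Math. Soc.}, 19(4):921--967, 2006.

\bibitem[Pop11]{Popov}
V.~L. Popov.
\newblock Some subgroups of the Cremona groups.
\newblock {\em arXiv e-print}, arXiv:1110.2410, 2011.

\bibitem[PV94]{PV}
V.~L. Popov and E.~B. Vinberg.
\newblock Invariant theory.
\newblock In {\em Algebraic geometry IV}, Encyclopaedia Math. Sci., v.~55.
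Springer-Verlag, Berlin, 1994.

\bibitem[Pro13]{Pro}
Yu.~Prokhorov.
\newblock On stable conjugacy of finite subgroups of the plane Cremona group, II.
\newblock {\em arXiv e-print}, arXiv:1308.5698, 2013.

\bibitem[TZ26]{TZ}
Yu.~Tschinkel and Zh.~Zhang.
\newblock Universal torsors over quartic del Pezzo surfaces and stable rationality.
\newblock {\em arXiv e-print}, arXiv:2608.20029, 2026.

\end{thebibliography}
\end{document}
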